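\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{corollaryB}{Corollary~B}
\newtheorem*{corollaryC}{Corollary~C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hz}{H^0}
\DeclareMathOperator{\SBs}{SBs}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sbullet}{{\scriptscriptstyle\bullet}}

\title[The arithmetic Bertini theorem via critical values]{The Bertini theorem for free arithmetic linear series via critical values}
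\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ikoma's arithmetic Bertini theorem, which provides strictly small sections with generically smooth divisors in an arithmetically free graded linear series.
Singularities are removed from one open set at a time, by choosing an integer that is not a critical value of a single function.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

An induction on dimension in Arakelov geometry often calls for a section that has norm less than $1$ and whose divisor has a smooth generic fiber.
The classical Bertini theorem does not supply one, because only finitely many sections of a given degree satisfy the norm condition.
In the ample case, Moriwaki overcame this difficulty by letting the degree grow.

\begin{fact}[{\cite[Theorems~4.2 and 5.3]{Moriwaki95}}]
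On a generically smooth projective arithmetic variety $X$, consider an ample line bundle $A$ with a $C^{\infty}$-Hermitian metric of positive curvature.
Assume that, for all $m\gg 1$, some $\ZZ$-basis of $\Hz(X,mA)$ lies in the open unit ball of the supremum norm.
Then some positive multiple of $A$ has a nonzero section $s$ with $\|s\|_{\sup}<1$ whose divisor is generically smooth and avoids a prescribed finite subset of $X$.
\end{fact}

This result enters, for instance, the arithmetic Bogomolov--Gieseker inequality \cite{Moriwaki95} and Yuan's work on big line bundles \cite{Yuan08}.
Ikoma \cite{Ikoma15} extended it to base point free graded linear series with arbitrary multiplicative norms.
Our aim is a simpler proof of Ikoma's theorem.

Let $A$ be a line bundle on a projective arithmetic variety $X$.
By a \emph{graded linear series} belonging to $A$ we mean a graded subring $R_{\sbullet}=\bigoplus_{m\geq 0}R_m$ of $\bigoplus_{m\geq 0}\Hz(X,mA)$; this includes the subalgebras over a ring of integers $O_K$ considered in \cite{Ikoma15}.
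A \emph{multiplicative norm} on it is a family of norms $\|\cdot\|_m$ on the spaces $R_m\otimes_{\ZZ}\RR$ with
\[
 \|st\|_{m+n}\leq\|s\|_m\|t\|_n\qquad(s\in R_m,\ t\in R_n).
\]
A section of positive degree and of norm less than $1$ is called \emph{strictly small}.

\begin{theoremA}
Let $R_{\sbullet}$ be a graded linear series with a multiplicative norm on a projective arithmetic variety $X$.
Assume that
\begin{itemize}
\item the sections in $R_1$ have no common zero on $X$,
\item the products of $m$ elements of $R_1$ span $R_m\otimes_{\ZZ}\QQ$ for each $m\geq 1$, and
\item the strictly small sections in $R_{\sbullet}$ have no common zero on $X_{\QQ}$.
\end{itemize}
Fix smooth locally closed subvarieties $Y^1,\dots,Y^p$ of $X_{\CC}$ and arbitrary points $x_1,\dots,x_q$ of the scheme $X$.
Then every $R_m$ with $m$ sufficiently large contains a nonzero section $s$ with the following properties.
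\begin{enumerate}
\item[\textup{(1)}] Each $\div(s|_{Y^j})$ is a smooth divisor on $Y^j$.
\item[\textup{(2)}] None of the $x_i$ is a zero of $s$.
\item[\textup{(3)}] $\|s\|_m<1$.
\end{enumerate}
\end{theoremA}

This is \cite[Theorem~A]{Ikoma15}, except that we do not need $X_{\QQ}$ to be smooth or the $Y^j$ to be closed.
The two corollaries drawn in \cite{Ikoma15} follow as well.
For a continuous Hermitian line bundle $\overline{L}$ on $X$, write $\SBs(L)$ for the stable base locus of $L$, and $\SBs^{0+}(\overline{L})$ for the set of common zeros of all $s\in\Hz(X,mL)$ with $m\geq 1$ and $\|s\|_{\sup}<1$.

\begin{corollaryB}
Let $X$, $Y^j$, and $x_i$ be as in Theorem~A.
If a continuous Hermitian line bundle $\overline{A}$ on $X$ satisfies $\SBs(A)=\emptyset$ and $\SBs^{0+}(\overline{A})\cap X_{\QQ}=\emptyset$, then some positive multiple of $A$ has a nonzero section satisfying \textup{(1)--(3)} for the supremum norm.
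\end{corollaryB}

\begin{corollaryC}
Let $\overline{L}$ be a continuous Hermitian line bundle on a generically smooth projective arithmetic variety $X$.
Assume that $U:=X\setminus\SBs^{0+}(\overline{L})$ is nonempty, and fix $x_1,\dots,x_q\in U$.
Then some positive multiple of $L$ has a nonzero section $s$ with $\|s\|_{\sup}<1$ whose divisor is smooth on $U_{\QQ}$ and contains no $x_i$.
\end{corollaryC}

In \cite{Ikoma15}, Corollary~C is obtained for normal $X$ by resolving singularities.
Here neither normality nor resolution is needed.

Let us compare the methods.
Ikoma encloses the singular members of $R_m$ in a hypersurface whose degree is polynomial in $m$.
This uses Bertini's theorem, elimination theory, and Jelonek's effective Nullstellensatz \cite{Jelonek05}.
The Combinatorial Nullstellensatz and the Zhang--Moriwaki theorem on small bases \cite{Zhang95,Moriwaki11} then give a small section off that hypersurface.
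(A simple proof of the Zhang--Moriwaki theorem appeared later in \cite[\S 4]{Ikoma16}.)
Charles \cite{Charles21} found another route, through Poonen's Bertini theorem over finite fields \cite{Poonen04}; see also Wang \cite{Wang22}.
That route yields a density statement, which ours does not, but the statement is for ample Hermitian line bundles and does not cover Theorem~A.

We never consider the locus of singular members, and we use none of these results, not even the classical Bertini theorem.
Suppose that every zero of a section $v$ is multiple, and that $-b$ is not a critical value of the function $s/v$.
Then passing from $s$ to $s+bv$ removes all singular points where $v\neq 0$ and creates no new ones.
A bounded number of such steps makes any section smooth, and B\'ezout's inequality lets us take for each $b$ an integer of polynomial size (Theorem~\ref{thm:smoothing}).
This argument is the contribution of the present paper.

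The rest is borrowed, although we prove what we use.
The plan of playing a polynomial bound against exponentially small norms is that of \cite{Moriwaki95,Ikoma15}, and condition (2) is preserved by a congruence as in \cite{Ikoma15}.
Counting critical values by B\'ezout's inequality is classical.
The use of powers to control derivatives, one summand at a time, is reminiscent of the use of $p$-th powers in \cite{Poonen04}.

\subsection*{Notation and conventions}

A \emph{projective arithmetic variety} is an integral scheme $X$, projective and flat over $\ZZ$; it is \emph{generically smooth} when $X_{\QQ}$ is smooth.
Complex varieties are identified with their sets of complex points.
Constants implied by $O(\cdot)$ do not depend on $m$.

For a section $s$ of a line bundle on a smooth complex variety $Y$, we put
\[
 Y_s:=\{y\in Y\,|\,s(y)\neq 0\},\qquad \Sing(s):=\{y\in Y\,|\,s\in\mathfrak{m}_y^2\},
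\]
where $\mathfrak{m}_y$ is the maximal ideal at $y$ and $s$ is read in any local frame.
Thus $\Sing(s)=\emptyset$ means that $s$ vanishes identically on no component of $Y$ and that $\div(s)$ is smooth.
The empty divisor counts as smooth.

\section{Bertini's theorem with coefficient estimate}\label{sec:Bertini}

This section takes place over $\CC$.
Let $Y$ be a finite disjoint union of smooth varieties of dimension at most $d$, not necessarily complete.
Fix a line bundle $A$ on $Y$ and sections $f_0,\dots,f_n\in\Hz(Y,A)$, and let $V_m\subseteq\Hz(Y,mA)$ be the $\CC$-span of the monomials of degree $m$ in $f_0,\dots,f_n$.

We use B\'ezout's inequality in the following form \cite[Example~12.3.1]{Fulton98}.
If $U\subseteq\CC^M$ is an irreducible closed subvariety whose projective closure has degree $\delta$, then the common zero set in $U$ of $k$ polynomials of degree at most $D$, where $D\geq 1$, has at most $\delta D^k$ irreducible components.
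(Each new equation multiplies the sum of the degrees of the components by at most $D$.)

\begin{lemma}\label{lem:critical}
There is a positive integer $c$ such that, for all $m\geq 1$ and all $s,v\in V_m$, the function $s/v:Y_v\to\CC$ has at most $cm^d$ critical values.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many irreducible affine open sets on which $A$ and the tangent bundle are trivial.
It suffices to treat one of them, say $U\subseteq\CC^M$, with coordinates $z_1,\dots,z_M$.
Regard sections as functions on $U$, and let $\partial_1,\dots,\partial_k$ be a frame of the tangent bundle, so that $k\leq d$.
Choose $\gamma\geq 1$ such that all the functions $f_j$ and $\partial_iz_j$ are given by polynomials of degree at most $\gamma$.
Then $s$ and $v$ are given by polynomials of degree at most $\gamma m$, and, by the chain rule, the functions
\[
 v\,\partial_is-s\,\partial_iv\qquad(1\leq i\leq k)
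\]
are given by polynomials of degree at most $3\gamma m$.
Their common zero set $Z\subseteq U$ therefore has at most $\delta(3\gamma m)^d$ irreducible components, where $\delta$ is the degree of $U$.
The same bound holds for its open subset $Z\cap Y_v$, which is the critical locus of $s/v$ in $U$.
On each component of this locus $s/v$ is constant, because its differential vanishes on the smooth part of the component, which is connected and dense.
\end{proof}

\begin{theorem}\label{thm:smoothing}
Let $c$ be as in Lemma~\ref{lem:critical}, and let $m\geq 1$.
Suppose that $v_1,\dots,v_N\in V_m$ have no common zero and that, for each $j$, every zero of $v_j$ lies in $\Sing(v_j)$.
Then, for any $s_0\in V_m$, there are integers $b_1,\dots,b_N\in[0,cm^d]$ such that
\[
 \Sing(s_0+b_1v_1+\dots+b_Nv_N)=\emptyset.
\]
\end{theorem}

\begin{proof}
For $j=1,\dots,N$ in turn, use Lemma~\ref{lem:critical} to pick $b_j\in\{0,1,\dots,cm^d\}$ such that $-b_j$ is not a critical value of $s_{j-1}/v_j$, and put $s_j:=s_{j-1}+b_jv_j\in V_m$.

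Over $Y_{v_j}$ the section $v_j$ is a frame, in which $s_j$ becomes the function $s_{j-1}/v_j+b_j$.
Hence $\Sing(s_j)$ does not meet $Y_{v_j}$.
At a point $y\notin Y_{v_j}$ we have $v_j\in\mathfrak{m}_y^2$, so $s_j\equiv s_{j-1}\pmod{\mathfrak{m}_y^2}$.
It follows that
\[
 \Sing(s_j)=\Sing(s_{j-1})\setminus Y_{v_j}.
\]
Since the sets $Y_{v_j}$ cover $Y$, we obtain $\Sing(s_N)=\emptyset$.
\end{proof}

\begin{remark}
The multiple zeros are what keep one step from undoing an earlier one.
On $Y=\CC$, take $s=z+z^2$ and $v=-z$.
Then $\Sing(s)$ is empty and $s/v$ has no critical value, but $s+v=z^2$ is singular at the simple zero of $v$.
\end{remark}

\section{Proofs}

We now work under the hypotheses of Theorem~A, with $R_{\sbullet}$ belonging to a line bundle $A$, and put $d:=\dim X_{\QQ}$.
Lemmas~\ref{lem:span} and \ref{lem:start} produce a section satisfying (2) and (3), and Theorem~\ref{thm:smoothing} then corrects it.

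Since $X_{\QQ}$ is Noetherian, finitely many strictly small sections $e_1,\dots,e_l$ already have no common zero on it.
After replacing them by powers, we may assume that they have the same degree $a\geq 1$.
Put
\[
 \theta:=\max_i\|e_i\|_a^{1/a},\qquad\text{so that}\quad 0<\theta<1.
\]
Generators $f_0,\dots,f_n$ of the $\ZZ$-module $R_1$ define a morphism $\phi:X\to\PP^n_{\ZZ}$, which is closed because $X$ is projective.
By the second hypothesis, $R_m\otimes_{\ZZ}\QQ$ is, for $m\geq 1$, the degree $m$ part of the homogeneous coordinate ring of the closed subvariety $\phi(X_{\QQ})\subseteq\PP^n_{\QQ}$.
In particular, $\rk R_m=O(m^d)$.

The first lemma is a version of the Zhang--Moriwaki theorem; compare \cite[Theorem~A]{Moriwaki11}, \cite[\S 4]{Ikoma16}, and \cite[\S 2]{Charles21}.

\begin{lemma}\label{lem:span}
There is a constant $C$ such that, for every $m\geq 1$, the space $R_m\otimes_{\ZZ}\QQ$ is spanned by elements of $R_m$ of norm at most $C\theta^m$.
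\end{lemma}

\begin{proof}
The $e_i$ are forms without a common zero on $\phi(X_{\QQ})$.
By Hilbert's Nullstellensatz, there is an $m_1\geq a$ such that
\[
 R_m\otimes_{\ZZ}\QQ=\sum_ie_i\cdot(R_{m-a}\otimes_{\ZZ}\QQ)\qquad\text{for all }m>m_1.
\]
Choose $C$ so that the assertion holds for $1\leq m\leq m_1$.
It follows for all $m$ by induction, since $\|e_iw\|_m\leq\theta^a\|w\|_{m-a}$ for $w\in R_{m-a}$.
\end{proof}

The second lemma combines prime avoidance with the usual rounding of coefficients (cf.\ \cite[Lemma~1.7]{Zhang92}).

\begin{lemma}\label{lem:start}
Let $x_1,\dots,x_q$ be closed points of $X$.
For every $m\gg 1$, there is an $s_0\in R_m$ that vanishes at none of them and satisfies $\|s_0\|_m=O(m^d\theta^m)$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_h$ be the distinct points among the $\phi(x_i)$.
They are closed in $\PP^n_{\ZZ}$, so for each $j$ there is a form $G_j$ with integer coefficients that vanishes at all of them except $y_j$, where it is nonzero.
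Multiplying $G_j$ by a power of a coordinate that is nonzero at $y_j$, we can give it any sufficiently large degree $m$.
Then $t:=\sum_jG_j(f_0,\dots,f_n)\in R_m$ vanishes at no $x_i$.

The residue fields $k(x_i)$ are finite; let $F$ be the product of their characteristics.
By Lemma~\ref{lem:span}, we can write $t=\sum_{\nu}\lambda_{\nu}w_{\nu}$ with $\rk R_m$ terms, where $\lambda_{\nu}\in\QQ$, $w_{\nu}\in R_m$, and $\|w_{\nu}\|_m\leq C\theta^m$.
Put
\[
 s_0:=t-F\sum_{\nu}\lfloor\lambda_{\nu}/F\rfloor\,w_{\nu}\in R_m.
\]
Then $s_0(x_i)=t(x_i)\neq 0$.
Moreover, $s_0$ is a combination of the $w_{\nu}$ with coefficients in $[0,F)$, so $\|s_0\|_m\leq FC\theta^m\rk R_m$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may assume that $q\geq 1$, so that (2) forces $s\neq 0$.
A section that vanishes at $x_i$ vanishes on its closure, so we may also replace each $x_i$ by a closed point of that closure.
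Let $F$ be the product of the characteristics of the fields $k(x_i)$.
For $m\gg 1$, take $s_0\in R_m$ as in Lemma~\ref{lem:start}, write $m=ak+r$ with $k\geq 2$ and $2\leq r\leq a+1$, and consider the $l(n+1)$ sections
\[
 v_{ij}:=F\,e_i^k\,f_j^r\in R_m\qquad(1\leq i\leq l,\ 0\leq j\leq n).
\]
As $r$ is bounded, $\|v_{ij}\|_m\leq F\theta^{m-r}\|f_j\|_1^r=O(\theta^m)$.

Let $Y$ be the disjoint union of $Y^1,\dots,Y^p$.
Pulling back to $Y$ maps $R_m$ into the space $V_m$ of \S\ref{sec:Bertini}.
At each point of $Y$ some $e_i$ and some $f_j$ are nonzero, so the $v_{ij}$ have no common zero on $Y$.
Since $k,r\geq 2$, every zero of $v_{ij}|_Y$ lies in $\Sing(v_{ij}|_Y)$.
By Theorem~\ref{thm:smoothing}, there are integers $b_{ij}\in[0,cm^d]$ for which
\[
 s:=s_0+\sum_{i,j}b_{ij}v_{ij}\in R_m
\]
satisfies (1).
It satisfies (2) because $s-s_0\in FR_m$.
Finally, $\|s\|_m=O(m^d\theta^m)$, which gives (3) for every sufficiently large $m$.
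\end{proof}

\begin{proof}[Proof of Corollary~B]
By Noetherianity and by taking powers, we find an $a\geq 1$ such that $\Hz(X,aA)$ is base point free and its strictly small elements have no common zero on $X_{\QQ}$.
Apply Theorem~A to the ring generated by $\Hz(X,aA)$, with the supremum norms.
\end{proof}

\begin{proof}[Proof of Corollary~C]
In the same way, we find an $a\geq 1$ and strictly small sections $e_0,\dots,e_n\in\Hz(X,aL)$ whose common zero set is exactly $X\setminus U$.
Let $R_{\sbullet}$ be the ring that they generate, with $R_m\subseteq\Hz(X,maL)$ carrying the supremum norm.
As in \cite[\S 3]{Moriwaki11}, we move $R_{\sbullet}$ to a model on which it is base point free, without changing the norms.

Let $X'\subseteq X\times\PP^n_{\ZZ}$ be the closure of the graph of $(e_0:\dots:e_n):U\to\PP^n_{\ZZ}$, with its reduced structure, and let $A$ be the pullback of $\mathcal{O}(1)$ to $X'$.
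Then $X'$ is a projective arithmetic variety that contains $U$ as a dense open subset.
Over $U$ we have $A\simeq aL$, and the coordinates correspond to the $e_j$.
Thus $R_{\sbullet}$ is identified with the graded linear series on $X'$ generated by the coordinates, and it satisfies the three hypotheses of Theorem~A.
Apply that theorem to the points $x_i$ and to the connected components of $U_{\CC}$, which are smooth and open in $X'_{\CC}$.
The resulting $s\in R_m\subseteq\Hz(X,maL)$ is the required section, since smoothness over $\QQ$ can be checked over $\CC$.
\end{proof}

\end{document}
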